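\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{{\bf Proof}.\ }{ \hfill $\square$}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Enstrophy growth in the viscous Burgers equation:\\
sharp bounds from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pelinovsky's theorem on the viscous Burgers equation
with odd periodic data that are convex on a half-period. If the initial
enstrophy $\cE$ is large, the enstrophy peaks at order $\cE^{3/2}$ after a time
of order $\cE^{-1/2}$, when the dissipated and the remaining energy are both of
order $\cE$. The proof uses the maximum principle and a Gaussian estimate at a
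single point of space-time. It also yields the leading coefficients.
\end{abstract}

\vspace{1cm}

A smooth solution of the three-dimensional Navier--Stokes equations stays smooth
as long as its enstrophy is bounded. This led Lu and Doering \cite{LuLu} to
study the largest instantaneous growth rate of enstrophy, both for these
equations and for the one-dimensional viscous Burgers equation. Ayala and Protas
\cite{Diego} then asked how much growth the Burgers equation can sustain over an
interval of time. The resulting line of research is surveyed in \cite{Protas}.

The setting for this question is the Cauchy problem
\begin{equation}
\label{Burgers}
u_t + 2 u u_x = u_{xx}, \quad x \in \T, \; t > 0, \qquad u|_{t=0} = u_0,
\end{equation}
on the circle $\T = \mathbb{R}/\mathbb{Z}$. The energy $K$ and the enstrophy $E$
are defined and related by
\begin{equation}
\label{energy}
K(u) = \frac12 \int_{\T} u^2 dx, \qquad E(u) = \frac12 \int_{\T} u_x^2 dx,
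\qquad \frac{d K(u)}{dt} = -2 E(u).
\end{equation}
For data with zero mean and large $\cE = E(u_0)$, the instantaneous estimate
$dE/dt \leq C E^{5/3}$ of \cite{LuLu}, combined with (\ref{energy}), gives only
$E \leq C \cE^3$. The computations in \cite{Diego} pointed to a maximum of order
$\cE^{3/2}$ at a time of order $\cE^{-1/2}$.

Pelinovsky obtained these rates with logarithmic corrections in \cite{Pel0}. In
\cite{Pel} he obtained the exact rates, and the energy loss, for odd data that
are convex on a half-period. His argument expands the Cole--Hopf integrals for
$u$ and $u_x$ by the Laplace method, before and after shock formation. It
follows the critical points of the phase through pitchfork and saddle-node
bifurcations, treats the shock layer and its exterior separately, and integrates
the expansions by a second Laplace method.

Albritton and De Nitti \cite{AD} later proved $E \leq C (\cE + \cE^{3/2})$ for
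all $H^1$ data with zero mean, using the total variation and heat kernel
estimates. A related bound for smoother data is due to Biryuk \cite{Biryuk}. The
paper \cite{AD} also derives a matching lower bound for a particular profile
from the vanishing viscosity limit. It does not address the time of the maximum
or the energy at that time.

Our purpose is to prove the whole theorem of \cite{Pel} directly. We need no
expansion of the solution, no bifurcation analysis, no division into time
regimes, and no theory of the inviscid equation. Their place is taken by a few
pointwise inequalities that hold for all amplitudes and all times.

Below, $c$ and $C$ are positive constants that depend only on the profile $f$.
We write $A \asymp B$ if $cB \leq A \leq CB$ for all large $k$, and use $\cO$
and $o$ in their usual sense as $k \to \infty$. The following result is
Theorem 1 of \cite{Pel}, with $C^3$ relaxed to $C^2$.

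\begin{theorem}
\label{theorem-main}
Let $f \in C^2(\T)$ be odd and not identically zero, with $f'' \geq 0$ on
$I := \left[0,\frac12\right]$. Let $u$ solve (\ref{Burgers}) with $u_0 = kf$,
and put $\cE = E(u_0) = k^2 E(f)$. For large $k$, the function
$t \mapsto E(u(t))$ attains its maximum over $[0,\infty)$. If $T_*$ is any
maximum point and $u_* = u(\cdot,T_*)$, then
\begin{equation}
\label{main-1}
T_* \asymp \cE^{-1/2}, \qquad E(u_*) \asymp \cE^{3/2}, \qquad K(u_*) \asymp \cE,
\end{equation}
and
\begin{equation}
\label{main-2}
K(u_0) - K(u_*) \asymp \cE.
\end{equation}
\end{theorem}

The proof gives explicit formulas as well. Note that $f$ vanishes at both ends
of $I$, so $f \leq 0$ on $I$. Let $M = \max |f|$, and let
$x_* \in \left(0,\frac12\right)$ be the smallest point of $I$ at which
$|f| = M$. On $[0,x_*]$ the function $|f|$ is concave, and it is not linear
since $f'(x_*) = 0$. Hence
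\begin{equation}
\label{chord}
|f(y)| > \frac{My}{x_*} \;\; \mbox{ for } 0 < y < x_*, \qquad
|f(y)| < \frac{My}{x_*} \;\; \mbox{ for } y > x_*.
\end{equation}
Define
$$
\tau := \frac{x_*}{2kM}, \qquad
D := \int_0^{x_*} f^2(y) dy - \frac13 x_* M^2,
$$
so that $D > 0$ by (\ref{chord}). We shall prove that
\begin{equation}
\label{bound-1}
E(u_*) = \frac23 k^3 M^3 + \cO(k^2), \qquad
E(u(\tau)) = \frac23 k^3 M^3 + \cO(k^2),
\end{equation}
and
\begin{equation}
\label{bound-2}
K(u_0) - K(u(\tau)) = D k^2 + \cO(k).
\end{equation}
The hypotheses allow $|f| = M$ on a whole interval. If $x_*$ is the only such
point in $I$, we also obtain
\begin{equation}
\label{bound-3}
T_* = (1 + o(1)) \tau, \qquad K(u_0) - K(u_*) = D k^2 + o(k^2).
\end{equation}

Formulas (\ref{bound-1}) and (\ref{bound-2}) are the expansions of \cite{Pel},
with the same remainders. Two differences should be noted. First, the expansions
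in \cite{Pel} are evaluated at the time $\tau$, which maximizes the leading term
of the enstrophy and is identified there with $T_*$. We distinguish $\tau$ from
the exact maximum point and do not claim that they coincide. Second, the arXiv
text of \cite{Pel} has the coefficient $\frac12$ in (\ref{bound-1}). The correct
value is $\frac23$, as for the stationary shock $-U \tanh(Ux)$, whose enstrophy
on the line is $\frac23 U^3$.

For instance, $f(x) = -2\pi \sin(2\pi x)$ gives
$$
\tau = \frac{1}{16 \pi k}, \qquad
E(u_*) = \frac{16}{3} \pi^3 k^3 + \cO(k^2), \qquad D = \frac{\pi^2}{6}.
$$
After rescaling, the time and the height of this peak agree with those that Tran
and Dritschel \cite{TD} computed from the inviscid solution and observed
numerically.

\medskip

We turn to the proof of Theorem \ref{theorem-main}. To work with nonnegative
functions on $I$, set
$$
v = -u, \qquad g = -kf, \qquad U = kM, \qquad N = k \max |f'|.
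$$
The function $G(y) = \int_0^y g(s) ds$ is even and periodic, and the Cole--Hopf
formula \cite{Cole,Hopf} reads
\begin{equation}
\label{Cole-Hopf}
v = \frac{\psi_x}{\psi}, \qquad
\psi(x,t) = \frac{1}{\sqrt{4\pi t}} \int_{-\infty}^{\infty}
e^{G(y) - \frac{(x-y)^2}{4t}} dy,
\end{equation}
where $\psi_t = \psi_{xx}$ and $\psi|_{t=0} = e^G$. Thus $v$ is smooth for
$t > 0$, and $v$, $v_x$, $v_{xx}$ are continuous up to $t = 0$. As $v$ is odd
and periodic, $v = v_{xx} = 0$ at both ends of $I$, and
$$
K(u) = \int_I v^2 dx, \qquad E(u) = \int_I v_x^2 dx.
$$

Equation (\ref{Burgers}) becomes $\cL v = 0$, where
$\cL := \partial_t - 2 v \partial_x - \partial_x^2$. We use the classical
maximum principle for this operator in the following form.

\begin{proposition}
\label{proposition-max}
Let $\Omega = \T$ or $\Omega = I$. Let $h$ and $\beta$ be continuous on
$\Omega \times [0,\infty)$, and for $t > 0$ let $h$ be $C^2$ with
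$\cL h \geq \beta h$. If $h \geq 0$ at $t = 0$ and, in the case $\Omega = I$,
at both ends of $I$, then $h \geq 0$ everywhere.
\end{proposition}

Indeed, if $\lambda > \beta$ on $\Omega \times [0,T]$, then
$\cL(e^{-\lambda t} h) > 0$ wherever $h < 0$, so $e^{-\lambda t} h$ cannot have
a negative minimum on this set.

We introduce three auxiliary functions:
$$
w := v_x + v^2, \qquad \xi := x + 2tv, \qquad q := \xi^2 + 2t \xi_x.
$$
If $\cL h = 0$ and $\theta \in C^2$, differentiation gives
\begin{equation}
\label{rules}
\cL (h_x) = 2 v_x h_x, \qquad \cL (\theta(h)) = -\theta''(h) h_x^2.
\end{equation}
Therefore all three functions solve the same linear equation as $v$:
\begin{gather*}
\cL w = 2v_x^2 - 2v_x^2 = 0, \qquad \cL \xi = -2v + 2v = 0, \\
\cL q = -2\xi_x^2 + 2 (1 + 2t v_x) \xi_x = 0.
\end{gather*}

\begin{lemma}
\label{lemma-pointwise}
For every $t \geq 0$, the map $\xi(\cdot,t)$ is nondecreasing from $I$ onto $I$,
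and the following inequalities hold on $I$:
\begin{gather}
\label{slope}
v_{xx} \leq 0, \qquad -N \leq v_x \leq U^2 + N - v^2, \\
\label{height}
0 \leq v \leq g(\xi) \leq U, \\
\label{moment}
2t \xi_x \geq q(0,t) - \xi^2.
\end{gather}
\end{lemma}

\begin{proof}
Apply Proposition \ref{proposition-max} to the rows of the table below, from top
to bottom. The second column follows from (\ref{rules}); for $h = -v_{xx}$,
differentiate $\cL (v_x) = 2v_x^2$ once more.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
h & \cL h & \Omega & h|_{t=0} & h|_{x=0}, \; h|_{x=1/2} \\ \hline
v & 0 & I & g & 0, \; 0 \\
-v_{xx} & 6 v_x h & I & -g'' & 0, \; 0 \\
v_x + N & 2 v_x^2 & \T & g' + N & \\
U^2 + N - w & 0 & \T & U^2 - g^2 + N - g' & \\
\xi_x & 2 v_x h & \T & 1 & \\
q_x & 2 v_x h & I & 2x & 0, \; \xi_x \\
g(\xi) - v & -g''(\xi) \xi_x^2 & I & 0 & 0, \; 0
\end{array}
$$
The fifth row gives $\xi_x \geq 0$, which is the boundary condition needed for
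$q_x = 2\xi\xi_x + 4t^2 v_{xx}$. Since $\xi$ fixes the ends of $I$, it also
shows that $\xi$ maps $I$ onto $I$, so that $g''(\xi) \leq 0$ in the last row.
Hence $h \geq 0$ in every row. Inequality (\ref{moment}) is
$q(x,t) \geq q(0,t)$.
\end{proof}

\begin{remark}
These ingredients have familiar origins. The bound on
$w = \partial_t \log \psi$ is the standard bound on the time derivative in a
viscous Hamilton--Jacobi equation. The function $\xi$ is the Burgers version of
Constantin's diffusive back-to-labels map \cite{Constantin}, and $\xi_x \geq 0$
is Oleinik's inequality \cite{Oleinik}. Also, $\xi$ and $q$ are the first two
moments of the normalized integrand in (\ref{Cole-Hopf}). Below we integrate
across the shock with the solution itself as the variable, as is customary for
phase transition layers \cite{Modica}.
\end{remark}

The inequalities (\ref{slope}) bound the enstrophy from above. They also show
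that the bound is nearly attained only if $v$ climbs almost to $U$ close to
$x = 0$.

\begin{lemma}
\label{lemma-upper}
For every $t \geq 0$ and $\Lambda \geq N$, there is $x_1 \in I$ with
$x_1 \leq U/\Lambda$ such that $m := v(x_1,t)$ satisfies
\begin{equation}
\label{upper}
E(u(t)) \leq \frac23 U^3 - \frac23 U (U - m)^2 + 3 \Lambda U.
\end{equation}
\end{lemma}

\begin{proof}
Since $\int_I v_x dx = 0$, there is a first point $x_1 \in I$ at which
$v_x \leq \Lambda$. On $[0,x_1)$ we have $\Lambda < v_x \leq U^2 + N - v^2$.
Hence $\Lambda x_1 \leq m \leq U$ and
$$
\int_0^{x_1} v_x^2 dx \leq \int_0^m (U^2 + N - s^2) ds
= \frac23 U^3 - \frac13 (2U + m)(U - m)^2 + Nm.
$$
By (\ref{slope}), $|v_x| \leq \Lambda$ on $\left[x_1,\frac12\right]$, and
$\int_I |v_x| dx = 2 \max_I v \leq 2U$. So this interval contributes at most
$2 \Lambda U$ to the enstrophy. As $0 \leq Nm \leq \Lambda U$, we obtain
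(\ref{upper}).
\end{proof}

\medskip

In the same way, (\ref{moment}) bounds the enstrophy from below in terms of the
slope at $x = 0$. We need this slope only at the time $\tau$.

\begin{lemma}
\label{lemma-lower}
For large $k$, we have $E(u(\tau)) \geq \frac23 U^3 - C k^2$.
\end{lemma}

\begin{proof}
At $(x,t) = (0,\tau)$, the exponent in (\ref{Cole-Hopf}) is even in $y$ and
equals $S - k\phi(y)$, where
$$
S := G(x_*) - \frac{x_*^2}{4\tau}, \qquad
\phi(y) := \int_{x_*}^y \left( f(s) + \frac{Ms}{x_*} \right) ds.
$$
By (\ref{chord}), the continuous function $\phi(y)/(y - x_*)^2$ is positive on
$[0,\infty) \setminus \{x_*\}$. It tends to $M/(2x_*)$ both as $y \to x_*$ and
as $y \to \infty$. Thus $c (y - x_*)^2 \leq \phi(y) \leq C (y - x_*)^2$ for
$y \geq 0$, and comparison with Gaussian integrals gives
\begin{equation}
\label{Gauss}
Z := \int_0^{\infty} e^{-k\phi} dy \asymp k^{-1/2}, \qquad
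\int_0^{\infty} (y - x_*)^2 e^{-k\phi} dy \leq C k^{-3/2}.
\end{equation}
Now $w = \psi_{xx}/\psi$, and $\psi_{xx}$ solves the heat equation with the even
initial value $(g^2 + g') e^G$. Taylor's formula for $f^2$ at its maximum point
$x_*$ gives $g^2 + g' \geq U^2 - C k^2 (y - x_*)^2 - N$. By (\ref{Gauss}),
$$
v_x(0,\tau) = w(0,\tau) = \frac{1}{Z} \int_0^{\infty} (g^2 + g') e^{-k\phi} dy
\geq U^2 - Ck =: A^2,
$$
where $0 < A \leq U$ and $A = U + \cO(1)$ for large $k$.

Put $b = 2\tau A$. Then $b \leq x_*$ and
$q(0,\tau) = 2\tau + 4\tau^2 v_x(0,\tau) \geq b^2$. Multiply (\ref{moment}) by
$\xi_x \geq 0$ and integrate over the part of $I$ where $\xi \leq b$. This gives
$$
\frac12 + 4\tau^2 E(u(\tau)) = \int_I \xi_x^2 dx
\geq \frac{1}{2\tau} \int_0^b (b^2 - y^2) dy = \frac83 \tau^2 A^3.
$$
Hence $E(u(\tau)) \geq \frac23 A^3 - \frac{1}{8\tau^2} \geq \frac23 U^3 - Ck^2$.
\end{proof}

\medskip

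We can now find the maximum of the enstrophy. Since $2tv \leq \xi \leq \frac12$
on $I$, (\ref{slope}) gives
$$
E(u(t)) \leq (U^2 + N) \int_I |v_x| dx \leq \frac{U^2 + N}{2t}.
$$
So the continuous function $E(u(t))$ tends to zero as $t \to \infty$ and attains
its maximum. Let $T_*$ be any maximum point. Lemma \ref{lemma-lower} and
Lemma \ref{lemma-upper} with $\Lambda = N$ yield
$$
\frac23 U^3 - Ck^2 \leq E(u(\tau)) \leq E(u_*) \leq \frac23 U^3 + 3NU,
$$
which is (\ref{bound-1}).

To locate $T_*$, apply Lemma \ref{lemma-upper} at $t = T_*$ with
$\Lambda = k^{3/2}$. The lower bound on $E(u_*)$ forces
$(U - m)^2 \leq C k^{3/2}$. Thus $m/k \to M$, while $x_1 \to 0$. By
(\ref{height}), the point
$$
y_1 := \xi(x_1,T_*) = x_1 + 2 m T_* \in I
$$
satisfies $|f(y_1)| \geq m/k$. Every limit point of $y_1$ as $k \to \infty$ is
therefore a maximum point of $|f|$ in $I$, and
$x_* - o(1) \leq y_1 \leq \frac12$. Since $T_* = (y_1 - x_1)/(2m)$, we get
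\begin{equation}
\label{time}
(1 - o(1)) \tau \leq T_* \leq \frac{1 + o(1)}{4kM}.
\end{equation}
As $k \asymp \cE^{1/2}$, the first two relations in (\ref{main-1}) follow. If
the maximum point of $|f|$ in $I$ is unique, then $y_1 \to x_*$ and
$T_* = (1 + o(1))\tau$.

\begin{remark}
Lemma \ref{lemma-upper} holds for all $t \geq 0$. In particular, it covers the
times near shock formation, which the expansions in \cite{Pel} leave aside. A
pointwise description of the solution at such times takes much more work
\cite{CG,WYZ}.
\end{remark}

It remains to treat the energy. The concave function $v(\cdot,T_*)$ lies above
the triangle with base $I$ and apex $(x_1,m)$. Hence
$$
\frac{m^2}{6} \leq K(u_*) \leq K(u_0) = k^2 K(f),
$$
which proves the third relation in (\ref{main-1}) and the upper bound in
(\ref{main-2}).

For the lower bound in (\ref{main-2}), take $t = \tau$ and let
$V(y) := \min\{ g(y), y/(2\tau) \}$ on $I$. By (\ref{chord}), $V(y) = Uy/x_*$
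for $y \leq x_*$ and $V(y) = g(y)$ for $y \geq x_*$. Therefore
\begin{equation}
\label{V}
\int_I V^2 dy = K(u_0) - Dk^2, \qquad
\int_I V dy = G\left(\tfrac12\right) - S.
\end{equation}
By (\ref{height}) and $2\tau v \leq \xi$, we have
$0 \leq v \leq V(\xi) \leq U$. Moreover, $\int_I v^j \xi_x dx = \int_I v^j dx$
for $j = 1,2$, because $\int_I v^j v_x dx = 0$. The substitution $y = \xi$ in
(\ref{V}) gives
\begin{equation}
\label{loss}
K(u_0) - K(u(\tau)) - Dk^2 = \int_I \left( V^2(\xi) - v^2 \right) \xi_x dx \geq 0.
\end{equation}
By (\ref{energy}) and (\ref{bound-1}), $-Ck^3 \leq dK/dt \leq 0$ at all times.
By (\ref{time}), $T_* \geq \tau - o(k^{-1})$. Hence
$K(u_*) \leq K(u(\tau)) + o(k^2)$, and (\ref{loss}) yields
$$
K(u_0) - K(u_*) \geq Dk^2 - o(k^2).
$$
This establishes (\ref{main-2}), and with it Theorem \ref{theorem-main}.

Finally, we verify the remainder in (\ref{bound-2}). The integral in
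(\ref{loss}) is at most $2U \left( \int_I V dy - \int_I v dx \right)$. Since
$\partial_t \log \psi = w \geq -N$, we have
$\log \psi\left(\frac12,\tau\right) \geq G\left(\frac12\right) - N\tau$. By
(\ref{Gauss}), $\psi(0,\tau) = e^S Z/\sqrt{\pi\tau} \leq C e^S$. As
$N\tau \leq C$, it follows that
$$
\int_I v dx = \log \psi\left(\tfrac12,\tau\right) - \log \psi(0,\tau)
\geq G\left(\tfrac12\right) - S - C = \int_I V dy - C.
$$
So the integral in (\ref{loss}) is $\cO(k)$, which is (\ref{bound-2}). When
$T_* = (1 + o(1))\tau$, the bound $|dK/dt| \leq Ck^3$ turns (\ref{bound-2})
into the second formula of (\ref{bound-3}).

\end{document}
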